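\documentclass[12pt]{amsart}

\title[Ranks without Quantifier Elimination]{Maximum, Typical and Generic Ranks\\ without Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\newcommand{\defining}[1]{\textbf{#1}}

\begin{document}

\begin{abstract}
Blekherman and Teitler proved that rank with respect to a projective variety never exceeds twice the generic rank,
both over algebraically closed fields and over the reals, where the generic rank is also the least typical rank.
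Their proofs rest on the theorems of Chevalley and Tarski--Seidenberg.
We give short proofs, in the same generality, that use neither.
Over an algebraically closed field one field automorphism and the weak Nullstellensatz suffice.
Over the reals we need only long division and the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

Writing a tensor as a short sum of decomposable tensors, or a form as a short sum of powers,
are two instances of one problem about projective varieties.
Fix an infinite field $\F$ and an irreducible variety $X \subset \F\PP^n$ that is \defining{nondegenerate},
meaning that its affine cone $\hat X$ spans $\F^{n+1}$.
Put $S_0=\{0\}$ and
\[
  S_r = \{x_1+\dotsb+x_r : x_1,\dotsc,x_r \in \hat X\}.
\]
The \defining{rank} of a vector $v$ is the least $r$ with $v \in S_r$, and $\rmax$ denotes the largest rank that occurs.
Segre varieties give tensor rank, and Veronese varieties give Waring rank.

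When $\F$ is algebraically closed, the \defining{generic rank} $\rgen$ is the rank shared by all vectors
of some nonempty Zariski open set.
The three theorems below are due to Blekherman and Teitler \cite[Thms.~1--3]{BT}.

\begin{theorem}\label{thm:closed}
For every irreducible nondegenerate projective variety over an algebraically closed field, of any characteristic,
\[
  \rmax \leq 2\rgen .
\]
\end{theorem}

The proof in \cite{BT}, repeated in \cite{BHMT}, has two steps.
Chevalley's theorem turns a Zariski dense $S_r$ into an open set of vectors of rank at most $r$,
and every vector is a sum of two points of that open set.
Our proof passes directly from density to the bound in one paragraph, and no open set appears in it.

When $\F=\R$, a rank is \defining{typical} if it is shared by all vectors of some nonempty Euclidean open set.
Write $r_0$ for the least typical rank.

\begin{theorem}\label{thm:typical}
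Suppose that $X\subset\R\PP^n$ is irreducible and nondegenerate and has Zariski dense real points.
Then $r_0$ equals the generic rank of the complexification $X_\C$.
\end{theorem}

\begin{theorem}\label{thm:real}
Under the hypotheses of Theorem~\ref{thm:typical}, the maximum real rank satisfies
\[
  \rmax \leq 2r_0 .
\]
\end{theorem}

The work in the real case lies in Theorem~\ref{thm:typical},
which Friedland had obtained for tensors of order three \cite[Thm.~7.1]{Fri}.
The proof in \cite{BT} uses the Tarski--Seidenberg theorem.
Another standard route uses generic smoothness and the submersion theorem.
The recent cancellation criterion of Buczy\'nski and Micha{\l}ek \cite[Lem.~2.1]{BM} is of this second kind.
It yields both inequalities in characteristic zero,
but it requires a surjective differential, which a dominant map need not have in positive characteristic.
Our proof of Theorem~\ref{thm:typical} uses no semialgebraic sets, smoothness or dimension theory.
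It reduces to the fact that a real polynomial in one variable changes sign at a simple root.

The simplification we claim is thus in the complete proof, counting what it quotes.
If the open set is granted, the deduction of each inequality in \cite{BT} takes one line, and we do not shorten that line.
In particular, our proof of Theorem~\ref{thm:real} is theirs.

The devices we use are classical.
Writing a group element as a product of two generic elements is a familiar step
for algebraic groups \cite[I.1.3]{Bor} and stable groups \cite{Poi}.
The Nullstellensatz is used in \cite[\S4]{GMOW} to pass from decompositions of points to symbolic decompositions;
here we pass in the opposite direction.
The induction in Lemma~\ref{lem:open} is a real version of the usual argument for extending homomorphisms
one generator at a time \cite[Prop.~5.23]{AM}, and the statement of that lemma is well known.

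\section{Proofs of Main Theorems}

Let $g$ be the least $r$ for which $S_r$ is Zariski dense in $\F^{n+1}$. It exists because $S_{n+1}=\F^{n+1}$.
A generic or typical rank $r$ satisfies $r\geq g$, since nonempty open sets are Zariski dense.
If $r$ is generic, then $S_{r-1}$ misses a nonempty Zariski open set, so $r=g$.

Both cases use the algebraic set of decompositions
\[
  Y=\{(s,x_1,\dotsc,x_g) : x_i\in\hat X,\ s=x_1+\dotsb+x_g\},
\]
whose projection to the first $n+1$ coordinates is $S_g$.
It is isomorphic to $\hat X^g$, hence irreducible.\footnote{Products of irreducible sets of $\F$-points
are irreducible over any field.
If $f(y_1,z_1)\neq0$ and $h(y_2,z_2)\neq0$, choose $y$ with $f(y,z_1)h(y,z_2)\neq0$,
and then $z$ with $f(y,z)h(y,z)\neq0$.}

\subsection{Rank over algebraically closed fields}

We use the weak Nullstellensatz in the following form:
a system of polynomial equations in finitely many unknowns over an algebraically closed field $\F$
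that has a solution in an extension field has a solution in $\F$.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Fix $v\in\F^{n+1}$.
Let $\Omega$ be an algebraic closure of the function field $\F(Y)$,
and regard the coordinates $s,x_1,\dotsc,x_g$ of $Y$ as vectors in $\Omega^{n+1}$.
Since $S_g$ is dense, the entries of $s$ are algebraically independent over $\F$.
Hence $s\mapsto v-s$ defines an $\F$-automorphism of $\F(s)$.
Extend it to an automorphism $\varphi$ of $\Omega$,
by fixing a transcendence basis of $\Omega$ over $\F(s)$ and then passing to the algebraic closure.
Now
\[
  v=s+\varphi(s)=x_1+\dotsb+x_g+\varphi(x_1)+\dotsb+\varphi(x_g),
\]
and all $2g$ summands satisfy the equations of $\hat X$, because $\varphi$ fixes $\F$.
So the equations saying that $v$ is a sum of $2g$ points of $\hat X$ have a solution in $\Omega$,
and therefore in $\F$.
\end{proof}

For curves and homogeneous varieties in characteristic zero, the bound can be lowered by one \cite{BHMT}.

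\subsection{Real varieties}

In this subsection ``open'' refers to the Euclidean topology unless we say otherwise.

\begin{lemma}\label{lem:open}
Let $Z\subset\R^m$ be an irreducible algebraic set whose projection to the first $N$ coordinates
is Zariski dense in $\R^N$. Then this projection contains a nonempty open set.
\end{lemma}

\begin{proof}
Let $Z_k\subset\R^k$ be the Zariski closure of the projection of $Z$ to the first $k$ coordinates,
so that $Z_m=Z$ and $Z_N=\R^N$.
For each $k>N$ we find a polynomial $b_k$, not identically zero on $Z_k$,
such that the projection $Z_k\to Z_{k-1}$ is an open map where $b_k\neq0$.
This suffices: by irreducibility the open subset of $Z$ on which no $b_k$ vanishes is nonempty,
and its successive projections are open in $Z_{m-1},\dotsc,Z_N$.

Let $A$ be the domain of polynomial functions on $Z_{k-1}$,
and let $J\subset A[T]$ be the ideal of $Z_k\subset Z_{k-1}\times\R$.
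If $J=0$, then $Z_k=Z_{k-1}\times\R$ and we take $b_k=1$.
Otherwise choose a nonzero $P\in J$ of least degree $d$, with leading coefficient $a$.
We have $d\geq1$, because $Z_k$ has Zariski dense image in $Z_{k-1}$.
Take $b_k=a\,\partial P/\partial T$. It has degree $d-1$, so it is not in $J$.
For any $Q\in J$, long division gives $a^eQ=HP+R$ with $e\geq0$ and $\deg R<d$.
Then $R\in J$, so $R=0$.
Thus, where $a\neq0$, the single equation $P=0$ defines $Z_k$ in $Z_{k-1}\times\R$.

Suppose $(y,t)\in Z_k$ and $b_k(y,t)\neq0$.
Then $t$ is a simple root of $P(y,T)$, so for every small $\varepsilon>0$,
\[
  a(y)\neq0 \qquad\text{and}\qquad P(y,t-\varepsilon)\,P(y,t+\varepsilon)<0.
\]
Both conditions persist at all $y'\in Z_{k-1}$ near $y$.
For each such $y'$ the intermediate value theorem gives $(y',t')\in Z_k$ with $|t'-t|<\varepsilon$.
This is the required openness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
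By Lemma~\ref{lem:open} with $Z=Y$, the set $S_g$ contains an open ball.
Some nonzero polynomial vanishes on $S_{g-1}$.
Deleting its zeros from the ball leaves a nonempty open set of vectors of rank exactly $g$.
Hence $r_0=g$.

It remains to see that $X$ and $X_\C$ have the same $g$.
Let $f$ be a complex polynomial.
If $f(x_1+\dotsb+x_r)=0$ for all real $x_i\in\hat X$, then the same holds for all $x_i\in\hat X_\C$,
by the density of the real points applied to one $x_i$ at a time.
The converse is clear, and $f$ vanishes on a set of real vectors exactly when its real and imaginary parts do.
So the real $S_r$ is Zariski dense in $\R^{n+1}$ if and only if the complex $S_r$ is Zariski dense in $\C^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Following \cite{BT}, take an interior point $u$ of $S_{r_0}$.
Given $v$, we have $u+\varepsilon v\in S_{r_0}$ for some $\varepsilon\neq0$,
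and then $v=\varepsilon^{-1}(u+\varepsilon v)-\varepsilon^{-1}u\in S_{2r_0}$.
\end{proof}

Blekherman and Sinn \cite{BS} give real curves for which this bound is attained.
The three proofs are now complete. We record two variants of the lemma.

\begin{remark}\label{rem:exists}
The notation $\rgen$ presupposes that a generic rank exists.
The bound $\rmax\leq2g$ was proved without this fact, but the fact too follows from long division.
Over an algebraically closed field, run the proof of Lemma~\ref{lem:open} in the Zariski topology,
with $b_k=a$ when $J\neq0$.
We must check that $Z_k\cap\{b_kQ\neq0\}$ has open projection for each $Q\in A[T]$.
If $J=0$, the projection is the set where some coefficient of $Q$ is nonzero.
If $J\neq0$, it consists of the $y$ such that $a(y)\neq0$ and $P(y,T)$ does not divide $Q(y,T)^d$.
Writing $a^eQ^d=HP+R$ with $\deg R<d$, this is the open set where $a$ and some coefficient of $R$ are nonzero.
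So $S_g$ contains a nonempty Zariski open set,
and deleting the closure of $S_{g-1}$ shows that $g$ is generic.
\end{remark}

\begin{remark}\label{rem:padic}
Theorems \ref{thm:typical} and~\ref{thm:real} remain true with $\R$ and $\C$ replaced by $\Q_p$ and $\overline{\Q}_p$.
In place of real and imaginary parts, use coordinates in a basis of $\overline{\Q}_p$ over $\Q_p$.
In the last step of Lemma~\ref{lem:open}, put $c=(\partial P/\partial T)(y,t)$ and consider $T\mapsto T-P(y',T)/c$.
For small $\varepsilon$ and $y'$ near $y$, this map is $\frac12$-Lipschitz on the disc $|T-t|\leq\varepsilon$
and moves $t$ by at most $\varepsilon/2$.
Its fixed point in the disc is the root we need.
\end{remark}

\section{Applications to Tensor Rank}

Theorems on dimensions of secant varieties compute the number $g$, which is the only input our proofs require.
For example, consider the Veronese variety of $d$th powers of linear forms in $n$ variables,
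over an algebraically closed field of characteristic zero.
Assume that $d\geq3$ and that $(n,d)$ is not $(3,4)$, $(4,4)$, $(5,4)$ or $(5,3)$.
The Alexander--Hirschowitz theorem \cite{AH} then states that $g=\lceil\frac1n\binom{n+d-1}{d}\rceil$.
The rational points of a Veronese variety are Zariski dense, so we obtain the following.

\begin{corollary}
Let $(n,d)$ be as above, and let $\F$ be $\C$, $\R$ or $\Q_p$.
Every form of degree $d$ in $n$ variables over $\F$ is an $\F$-linear combination of at most
\[
  2\left\lceil\frac1n\binom{n+d-1}{d}\right\rceil
\]
$d$th powers of linear forms with coefficients in $\F$.
\end{corollary}

The real and complex cases appear in \cite{BT}.
For tensors of format $n\times n\times n$ the factor $2$ is now known to be asymptotically unnecessary:
the maximum rank is $n^2/3+O(n^{3/2})$ over $\R$ and over every algebraically closed field \cite[Thm.~1.1]{BM}.

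\begin{thebibliography}{GMOW19}

\bibitem[AH95]{AH}
J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables},
J. Algebraic Geom. \textbf{4} (1995), no.~2, 201--222.

\bibitem[AM69]{AM}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BHMT18]{BHMT}
J.~Buczy\'nski, K.~Han, M.~Mella, and Z.~Teitler, \emph{On the locus of points of high rank},
Eur. J. Math. \textbf{4} (2018), 113--136. arXiv:1703.02829.

\bibitem[BM26]{BM}
J.~Buczy\'nski and M.~Micha{\l}ek, \emph{The asymptotics of maximal rank of three-way tensors},
arXiv:2611.34052, November 2026.

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer, 1991.

\bibitem[BS16]{BS}
G.~Blekherman and R.~Sinn, \emph{Real rank with respect to varieties},
Linear Algebra Appl. \textbf{505} (2016), 344--360. arXiv:1511.07044.

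\bibitem[BT15]{BT}
G.~Blekherman and Z.~Teitler, \emph{On maximum, typical and generic ranks},
Math. Ann. \textbf{362} (2015), no.~3--4, 1021--1031. arXiv:1402.2371.

\bibitem[Fri12]{Fri}
S.~Friedland, \emph{On the generic and typical ranks of 3-tensors},
Linear Algebra Appl. \textbf{436} (2012), no.~3, 478--497.

\bibitem[GMOW19]{GMOW}
A.~Garg, V.~Makam, R.~Oliveira, and A.~Wigderson,
\emph{More barriers for rank methods, via a ``numeric to symbolic'' transfer}, arXiv:1904.04299, 2019.

\bibitem[Poi01]{Poi}
B.~Poizat, \emph{Stable groups}, Mathematical Surveys and Monographs, vol.~87, American Mathematical Society, 2001.

\end{thebibliography}

\end{document}
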